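\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Selection of Wigner measures for the one-dimensional\\ Schr\"odinger-Poisson equation: colliding wavepackets and caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wigner measures of the one-dimensional Schr\"odinger-Poisson equation solve the Vlasov-Poisson equation in a class without uniqueness. Athanassoulis identified the correct solution for a single wavepacket under an attractive force. We prove a selection rule for general data: under a repulsive force, the limit carries no point charge at almost every time. For both signs of the force, we then identify the semiclassical limit of any finite number of wavepackets, for all time and through all collisions. We also identify the limit of WKB data beyond the first caustic, without smallness of the nonlinearity and assuming, in the repulsive case, that the caustic is transversal. For one wavepacket we obtain explicit rates. In the attractive case the error is bounded uniformly in time. In the repulsive case the packet opens at once into a uniformly charged segment.
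\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

We study the limit $\e\to0$ of the Schr\"odinger-Poisson equation on the line,
\begin{equation}\label{SP}
i\e\partial_t\psi^\e+\frac{\e^2}2\partial_x^2\psi^\e-\frac b2\big(|x|*|\psi^\e|^2\big)\psi^\e=0,
\qquad \psi^\e(0)=\psi_0^\e\in\mathcal S(\R),\qquad \|\psi^\e_0\|_{L^2}=1,
\end{equation}
where $b\ne0$ does not depend on $\e$. The force is attractive for $b>0$ and repulsive for $b<0$. The limits of the quadratic observables are carried by the Wigner measure $f$ \cite{LP}, which formally solves the Vlasov-Poisson equation
\begin{equation}\label{VP}
\partial_tf+v\,\partial_xf-b\,\partial_v(G_f\,f)=0,\qquad
G_f(t,x)=\frac12\int\sgn(x-x')\,df_t(x',v'),\qquad \sgn0=0.
\end{equation}

Zhang, Zheng \& Mauser \cite{ZZM} proved that subsequences converge to weak solutions of the Vlasov-Poisson equation. Chen, Shen, Zhang \& Zhang \cite{CSZZ} derived such solutions from many-body dynamics and showed that they conserve mass, momentum and energy. These properties do not determine the limit. For example, when $b<0$ a point charge may stay a point for as long as one likes and then expand, and all these solutions obey the conservation laws. Non-uniqueness through charge concentration goes back to Majda, Majda \& Zheng \cite{MMZ}. The question of which solution \eqref{SP} selects was examined numerically in \cite{JLY}.

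For singular $f$, we know of two kinds of answers. The first is due to Athanassoulis \cite[Theorem 2.1]{Ath}. If $b>0$ and $\psi_0^\e$ has width $\eta$ in position and momentum, then the Wigner transform stays within $O((1+t)\sqrt\eta)$ of a freely moving $\delta$-function. (This sign is called defocusing in \cite{Ath}, where the energy is positive.) The proof uses the smallness and positivity of the energy in the rest frame. Smallness is lost with two packets, and positivity is lost when $b<0$. Interacting wavepackets have been treated for smooth kernels \cite{Carles}.

The second kind concerns WKB data, whose limit is given by the pressureless Euler-Poisson system until a caustic forms \cite{Zhang,LT,GP}; see \cite{BEH} for superpositions of smooth phases. After that time the Wigner measure is expected to lie on a folded curve, or sheet. Sheets are studied in \cite{Dz,MMZ,Wei} and, by perturbation theory, in \cite{Col}. To our knowledge, neither their uniqueness nor the semiclassical limit has been established past a caustic. The uniqueness criteria of \cite{Hau,Iac} need a spatial density that is bounded at almost every time, and this fails at a fold as well as at a point mass.

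In this paper we remove the growth in time from the estimate of \cite{Ath}, and we identify the limit for a repulsive force, for any finite number of packets, and for WKB data past the caustic. The statements are in Section \ref{sec:main} and the proofs in Section \ref{sec:proofs}. Sections \ref{sec:WM} and \ref{sec:back} prepare the quantum and the classical tools respectively.

\subsection{Notations and Definitions}

Problem \eqref{SP} has a unique global solution. It is continuous in time in every $H^m$, and $x\psi^\e$ is continuous in $L^2$. Mass, momentum and the energy
\begin{equation}\label{energy}
\frac12\|P\psi^\e\|_{L^2}^2+\frac b4\iint|x-x'|\,\rho(x)\rho(x')\,dx\,dx',\qquad P=-i\e\partial_x,\quad\rho=|\psi^\e|^2,
\end{equation}
are conserved; see \cite[Lemma 2.1]{ZZM} and \cite[Section 4.1]{Ath}. We often drop $\e$ and $t$, and write
\begin{gather*}
j=\operatorname{Re}(\bar\psi P\psi),\qquad G=\tfrac12\sgn*\rho,\\
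K(x,y)=\psi\big(x+\tfrac{\e y}2\big)\bar\psi\big(x-\tfrac{\e y}2\big),\qquad
\Gamma(x,y)=\int_{-1/2}^{1/2}G(x+\e ys)\,ds.
\end{gather*}
The function $G$ is nondecreasing and maps $\rho\,dx$ to the uniform measure on $[-\frac12,\frac12]$.

The Wigner transform is $W^\e(x,v)=\frac1{2\pi}\int e^{-ivy}K(x,y)\,dy$. We set
\[
\widehat f(\xi,y)=\int e^{i(\xi x+yv)}f,\qquad
\|f\|_{A^{-1}}=\sup_{\xi,y}\frac{|\widehat f(\xi,y)|}{1+|\xi|+|y|},
\]
so that $\widehat W^\e=\int e^{i\xi x}K\,dx$ and $|\widehat W^\e|\le1$. With $v=2\pi k$, this norm is equivalent to the $A^{-1}$ norm of \cite{Ath}. For Wigner transforms and probability measures, convergence in $A^{-1}$ means locally uniform convergence of the Fourier transforms. A sequence of data, with $\e\to0$, \emph{has Wigner measure} $f_0$ if $f_0$ is a probability measure and $\|W^\e(0)-f_0\|_{A^{-1}}\to0$. This is the usual notion when no mass is lost at infinity.

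If $X$ is a random path, $\tilde X$ denotes an independent copy and $\tilde\E$ the expectation over that copy. The Lebesgue measure of a set is $|\cdot|$.

\begin{definition}
A \emph{Lagrangian solution} on $[0,T]$ is the family of laws $f_t$ of $(X(t),X'(t))$, where $X$ is a random $C^{1,1}$ path such that, almost surely,
\begin{equation}\label{Lag}
X''(t)=-\frac b2\,\tilde\E\sgn\big(X(t)-\tilde X(t)\big)\qquad\text{for a.e. }t.
\end{equation}
For $b>0$, every Lagrangian solution is called \emph{admissible}. For $b<0$, it is \emph{admissible} if the law of $X(t)$ has no atoms for a.e.\ $t$.
\end{definition}

By Theorem \ref{thm:sup} below, the Lagrangian solutions are exactly the weakly continuous, probability-valued distributional solutions of \eqref{VP}.

\section{Statement of the main results}\label{sec:main}

\subsection{Wigner measures for wavepackets}

\begin{theorem}[One wavepacket]\label{thm:one}
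Let $x_0=\int x\rho\,dx$ and $v_0=\int j\,dx$ at $t=0$, and assume that
\[
\|(x-x_0)\psi_0^\e\|_{L^2}\le\eta,\qquad\|(P-v_0)\psi_0^\e\|_{L^2}\le\eta.
\]
\begin{itemize}
\item[(i)] If $b>0$, then
\[
\sup_{t\ge0}\big\|W^\e(t)-\delta_{(x_0+tv_0,\,v_0)}\big\|_{A^{-1}}\le\sqrt{b\eta}+2\eta+\frac{2\eta^2}b.
\]
\item[(ii)] If $b<0$, then for all $t\ge0$
\[
\Big\|W^\e(t)-\int_{-1/2}^{1/2}\delta_{(x_0+tv_0+|b|t^2m/2,\ v_0+|b|tm)}\,dm\Big\|_{A^{-1}}\le\Big(\frac32+t\Big)\eta.
\]
\end{itemize}
\end{theorem}

We prove this in Section \ref{sec:one}. Part (i) has the rate $\sqrt\eta$ of \cite{Ath} without the factor $1+t$. Part (ii) shows that the moving $\delta$-function, which still solves \eqref{VP}, is the wrong limit for $b<0$. Whatever its shape, the packet spreads evenly over an interval of length $|b|t^2/2$. For a squeezed state $\e^{-\beta/2}A((x-x_0)/\e^\beta)e^{iv_0x/\e}$ with $0<\beta<1$, both parts apply with $\eta=C(\e^\beta+\e^{1-\beta})$.

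\begin{theorem}[Colliding wavepackets]\label{thm:many}
Let $f_0=\sum_{n=1}^Nm_n\delta_{(x_n,v_n)}$ be a probability measure, with $m_n>0$ and distinct points $(x_n,v_n)$. For every $T$ there is exactly one admissible solution $f$ on $[0,T]$ with datum $f_0$. For all data with Wigner measure $f_0$,
\begin{equation}\label{conv}
\sup_{0\le t\le T}\|W^\e(t)-f_t\|_{A^{-1}}\to0.
\end{equation}
\begin{itemize}
\item[(i)] If $b>0$, then $f_t=\sum_nm_n\delta_{(X_n(t),X_n'(t))}$, where $X_n''=-\frac b2\sum_lm_l\sgn(X_n-X_l)$.
\item[(ii)] If $b<0$, then $f_t=\sum_n\int_0^{m_n}\delta_{(X_n,\partial_tX_n)(a,t)}\,da$, where $X_n(\cdot,t)$ is strictly increasing for $t>0$ and
\[
\partial_t^2X_n(a,t)=|b|\Big(a-\frac{m_n}2\Big)+\frac{|b|}2\sum_{l\ne n}\int_0^{m_l}\sgn\big(X_n(a,t)-X_l(a',t)\big)\,da'.
\]
The spatial density of $f_t$ is at most $2N/(|b|t^2)$.
\end{itemize}
In both cases $X_n$ starts from $x_n$ with velocity $v_n$.
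\end{theorem}

No profile or rate of concentration is imposed on the packets. Since finite sums of $\delta$-functions are dense, we also obtain the following.

\begin{corollary}[Generic data]\label{cor:gen}
The probability measures on $\R^2$, with the weak topology, contain a dense $G_\delta$ set of $f_0$ with this property: for every $T$, all data with Wigner measure $f_0$ satisfy \eqref{conv} with one and the same admissible solution.
\end{corollary}

Both statements are proved in Section \ref{sec:many}.

\subsection{Wigner measures for general data and past caustics}

The identification of the limit rests on the following result, proved in Section \ref{sec:sel}.

\begin{theorem}[Selection rule]\label{thm:sel}
Let the data have Wigner measure $f_0$, and let $T>0$. Every subsequence has a further subsequence along which \eqref{conv} holds for some admissible solution $f$ with datum $f_0$.
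\end{theorem}

That the limit solves \eqref{VP} is the theorem of \cite{ZZM}, obtained here without uniform bounds on the moments or the energy. The new assertion is the absence of atoms for $b<0$. It excludes every solution that keeps a point charge for a set of times of positive measure.

We now turn to
\begin{equation}\label{mono}
f_0=\rho_0(x)\,\delta(v-u_0(x)),\qquad\rho_0,\ u_0'\in W^{1,\infty}(\R),
\end{equation}
where $\rho_0$ is a probability density. This is the Wigner measure of WKB data $Ae^{iS_0/\e}$, with $\rho_0=|A|^2$ and $u_0=S_0'$. Put $G_0=\frac12\sgn*\rho_0$. As long as trajectories do not cross, they and their Jacobian are
\begin{equation}\label{explicit}
\bar X(a,t)=a+tu_0(a)-\frac{bt^2}2G_0(a),\qquad p(a,t)=\partial_a\bar X=1+tu_0'(a)-\frac{bt^2}2\rho_0(a).
\end{equation}
The first caustic occurs at $T_c=\inf\{t>0:\inf_ap(a,t)\le0\}$. We call it \emph{transversal} if there is $c>0$ such that $\partial_tp(a,T_c)\le-c$ whenever $p(a,T_c)\le c$. For $b>0$ this always holds, because $t\partial_tp\le p-1$. For $b<0$ and $u_0'$ vanishing at infinity, it only excludes the critical equality $(u_0')^2=2|b|\rho_0$ at the zeros of $p(\cdot,T_c)$.

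\begin{definition}
A \emph{regular sheet} on $[0,T]$ is a map $X(a,t)$, of class $C^{1,1}$ in $t$, which solves
\begin{equation}\label{sheet}
\partial_t^2X(a,t)=-\frac b2\int\sgn\big(X(a,t)-X(a',t)\big)\rho_0(a')\,da',\qquad X(a,0)=a,\quad\partial_tX(a,0)=u_0(a),
\end{equation}
and whose chord slopes $q(a,a',t)=\frac{X(a,t)-X(a',t)}{a-a'}$ satisfy, for some constant $L\ge1$,
\begin{equation}\label{BL}
|\partial_tq|\le L,\qquad\max(|q|,|\partial_tq|)\ge1/L.
\end{equation}
We denote by $T_*$ the supremum of the $T$ for which a regular sheet exists.
\end{definition}

Condition \eqref{BL} says that $a\mapsto(X,\partial_tX)$ is a bi-Lipschitz curve in phase space. The curve may fold, and it may contain vertical segments.

\begin{theorem}[WKB data past caustics]\label{thm:wkb}
Let $f_0$ be as in \eqref{mono} and let $T<T_*$. The only Lagrangian solution on $[0,T]$ with datum $f_0$ is the one carried by the regular sheet,
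\[
f_t=\int\delta_{(X,\partial_tX)(a,t)}\,\rho_0(a)\,da,
\]
and \eqref{conv} holds for all data with Wigner measure $f_0$. Moreover:
\begin{itemize}
\item[(i)] If $T_c<\infty$ and the first caustic is transversal, then $T_*>T_c$.
\item[(ii)] For fixed $\rho_0$ and $u_0$, $T_*\to\infty$ as $b\to0$.
\item[(iii)] If $\sup u_0'<0$, there is $b_0>0$ such that $T_*=\infty$ for $-b_0\le b<0$.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{sec:wkb} and \ref{sec:est}. In (i) the coupling is arbitrary, and the caustic need not be a generic cusp. In (ii) and (iii) the coupling is small but independent of $\e$. Part (iii) follows a converging beam through its focus and for all later time.

We do not prove that admissible solutions are unique for every $f_0$, nor that $T_*=\infty$ in general. Theorems \ref{thm:many} and \ref{thm:wkb} come without a rate.

\subsection{Idea of the proofs}

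\noindent{\bf Step 1: Use a Morawetz identity at every velocity resolution.} Lemma \ref{lm:mor} is a finite-difference version of the interaction Morawetz identity \cite{CGT,PV}, with a parameter $R$. As $R\to0$ it gives the monotone quantity behind Theorem \ref{thm:one}(ii). For large $R$ it prevents concentration at the scale of the wavelength and, if $b<0$, it rules out atoms.

\smallskip
\noindent{\bf Step 2: Replace bounds on the density by bounds on crossing times.} Two trajectories at distance $r$ in phase space spend a time $O(\delta/r)$ within spatial distance $\delta$. Along a curve this sums to $O(\delta\log\frac1\delta)$, which is enough for uniqueness by Osgood's lemma.

\smallskip
\noindent{\bf Step 3: Keep trajectories apart in phase space.} For attractive packets we use their internal energy, and for repulsive packets we use monotonicity. For sheets the logarithm of Step 2 obstructs a direct Lipschitz estimate. We overcome it by estimating second differences in the label $a$.

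\section{Wigner measures and a Morawetz identity}\label{sec:WM}

The potential in \eqref{SP} has derivative $bG$, so
\begin{equation}\label{K}
\partial_tK=i\,\partial_x\partial_yK-i\,b\,y\,\Gamma K,\qquad\|K(\cdot,y)\|_{L^1}\le1.
\end{equation}
Define
\begin{align*}
\mathcal M(t,y)&=\operatorname{Im}\iint\sgn(x-x')K(x,y)\overline{K(x',y)}\,dx\,dx',\\
J(t,y)&=\operatorname{Re}\iint|\Gamma(x,y)-\Gamma(x',y)|K(x,y)\overline{K(x',y)}\,dx\,dx'.
\end{align*}
Both have modulus at most $1$.

\begin{lemma}[Morawetz identity]\label{lm:mor}
For every $R>0$,
\begin{equation}\label{mor}
\frac d{dt}\int_0^R\mathcal M\,dy=\|\rho(\cdot+\e R)-\rho\|_{L^2}^2-b\int_0^RyJ\,dy.
\end{equation}
Moreover,
\begin{equation}\label{mor0}
\frac d{dt}\int Gj\,dx=\frac{\e^2}2\|\partial_x\rho\|_{L^2}^2-\frac b{12}.
\end{equation}
\end{lemma}

\pf Insert \eqref{K} in $\partial_t\mathcal M$ and integrate by parts, using $\sgn'=2\delta$. Since $\Gamma$ is nondecreasing in $x$, this gives
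\[
\partial_t\mathcal M=-2\,\partial_y\int|K|^2dx-byJ.
\]
We have $|K|^2=\rho(x+\frac{\e y}2)\rho(x-\frac{\e y}2)$, so integration in $y$ yields \eqref{mor}. Next, $\partial_yK(x,0)=ij$ gives $\mathcal M=4y\int Gj+o(y)$, and $J(t,0)=\frac13$. Integrate \eqref{mor} in time, divide by $2R^2$ and let $R\to0$ to obtain \eqref{mor0}. \qed

\medskip
Let $\e\le1$ and $h=\e^{5/6}$. Let $H^\e$ be the convolution of $W^\e$ with the Gaussian of variance $h^2$ in $x$ and $\e^2/(4h^2)$ in $v$. This is a Husimi transform, hence a probability density \cite{LP}. Also $\widehat H^\e-\widehat W^\e\to0$ locally uniformly in $(\xi,y)$, uniformly in $t$. Put $\mathfrak m(t)=\sup_x\int_x^{x+h}\rho$.

\begin{lemma}[No concentration at small scales]\label{lm:hus}
We have $\int_0^T\mathfrak m\,dt\le C(b,T)\,\e^{1/12}$. If $\chi(x,m)$ is bounded and Lipschitz and $|y|\le R$, then
\begin{equation}\label{hus}
\Big|\int\chi(x,\Gamma(x,y))K(x,y)\,dx-\int\chi(x,G(x))e^{ivy}\,dH^\e\Big|\le C\big(\mathfrak m+\e^{1/3}\big),
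\end{equation}
where $C$ depends only on $R$ and $\|\chi\|_{W^{1,\infty}}$.
\end{lemma}

\pf Let $R_\e=\e^{-1/4}$. By \eqref{mor}, $\int_0^T\|\rho(\cdot+z)-\rho\|_{L^2}^2dt\le CR_\e^2$ for $0\le z\le\e R_\e$. Average the inequality
\[
\int_x^{x+h}\rho\le\int_{x+z}^{x+z+h}\rho+\sqrt h\,\|\rho(\cdot+z)-\rho\|_{L^2}
\]
over these $z$. This gives $\int_0^T\mathfrak m\le C\big(h/(\e R_\e)+\sqrt hR_\e\big)\le C\e^{1/12}$.

With $\gamma$ the standard Gaussian density, the second integral in \eqref{hus} equals
\[
e^{-\e^2y^2/(8h^2)}\iint\chi\big(x+hz,G(x+hz)\big)K(x,y)\gamma(z)\,dx\,dz.
\]
Now \eqref{hus} follows from $|G(x+hz)-\Gamma(x,y)|\le(1+|z|+R)\,\mathfrak m$. \qed

\section{Background results}\label{sec:back}

\subsection{Background on trajectories}

\begin{theorem}[Superposition principle \cite{AC}]\label{thm:sup}
Let $f_t$, $0\le t\le T$, be weakly continuous probability measures on $\R^d$ solving $\partial_tf+\operatorname{div}(wf)=0$. Assume that $w$ is Borel and $\int_0^T\!\int\frac{|w(t,z)|}{1+|z|}\,df_t\,dt<\infty$. Then $f_t$ is the law at time $t$ of a random absolutely continuous integral curve of $w$.
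\end{theorem}

\begin{lemma}[Crossing times]\label{lm:cross}
Let $q\in C^1([0,T])$ satisfy \eqref{BL}. Then $|\{|q|\le\delta\}|\le C\delta$ for all $\delta\ge0$. For $\delta\le1/(2L)$, this set is a union of at most $C$ closed intervals. Here $C$ depends only on $L$ and an upper bound for $T$.
\end{lemma}

\pf On each component of $\{|q|<1/L\}$, $q$ is monotone with $|q'|\ge1/L$. A component that meets $\{|q|\le1/(2L)\}$ is either $[0,T]$ or has length at least $1/(2L^2)$. There are thus at most $1+2L^2T$ such components. For $\delta\le1/(2L)$, each meets $\{|q|\le\delta\}$ in at most one interval, of length at most $2L\delta$. For larger $\delta$, use $T\le2LT\delta$. \qed

\begin{lemma}[Uniqueness criterion]\label{lm:uniq}
Let $X,Y$ be random $C^{1,1}$ paths on the same probability space, with equal initial positions and velocities. Suppose that for some measurable set $\mathcal E$ of pairs of sample points, almost surely,
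\begin{gather}
X''-Y''=-\frac b2\,\tilde\E\Big[1_{\mathcal E}\big(\sgn(X-\tilde X)-\sgn(Y-\tilde Y)\big)\Big],\notag\\
\tilde\E\Big[1_{\mathcal E}\,\big|\{t\le T:|X-\tilde X|\le\delta\}\big|\Big]\le\omega(\delta):=C\delta\log(e+1/\delta)\quad\text{for all }\delta>0.\label{tube}
\end{gather}
Then $X=Y$ on $[0,T]$ almost surely.
\end{lemma}

\pf Let $D(t)=\operatorname{ess\,sup}\sup_{s\le t}|X(s)-Y(s)|$, which is at most $|b|t^2/2$. Up to time $t$, the two signs can differ only where $|X-\tilde X|\le2D(t)$. Hence $|X'(t)-Y'(t)|\le|b|\,\omega(2D(t))$, and $D(t)\le|b|\int_0^t\omega(2D)$. Since $\int_0^1d\delta/\omega(\delta)=\infty$, Osgood's lemma gives $D=0$. \qed

\subsection{An inequality for second differences}

The next lemma is a lattice form of the classical inequalities of Whitney and Marchaud.

\begin{lemma}\label{lm:slope}
Let $X$ be a function on $N^{-1}\mathbb Z$, with chord slopes $q$. Let $S$ be nondecreasing, with $|X(a+h)+X(a-h)-2X(a)|\le S(h)$ for all lattice points $a$ and $h>0$. If $0<h=|a'-a|\le r=|c-a|$, then
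\[
|q(a,a')-q(a,c)|\le C\int_h^{8r}S(\varrho)\varrho^{-2}\,d\varrho.
\]
\end{lemma}

\pf Let $I$ be a lattice interval, and let $g$ be $X$ minus its affine interpolant at the endpoints of $I$. Take the second difference at a maximum point of $|g|$ on $I$, with step equal to the distance to the nearer endpoint. It shows that $\max_I|g|\le S(|I|)$. So the chord slopes of nested lattice intervals $I'\subset I$ differ by at most $2S(|I|)/|I'|$. Join each of the two given chords to $[a-r,a+r]$ by nested lattice intervals whose lengths double, the last ratio being at most $2$. Summing the differences gives the result. \qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:one}

As in \cite{Ath}, a Galilean transformation reduces the problem to $x_0=v_0=0$. It translates $W^\e$, which leaves the norm unchanged. Then $\int x\rho\,dx=0$ for all $t$. For $\|\phi\|_{L^2}=1$ and $|s|\le\frac12$, the Cauchy-Schwarz inequality gives
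\begin{equation}\label{shift}
\big\|\phi(\cdot+\tfrac{\e y}2)\bar\phi(\cdot-\tfrac{\e y}2)-|\phi(\cdot+\e ys)|^2\big\|_{L^1}\le|y|\,\|P\phi\|_{L^2}.
\end{equation}

(i) Let $I(t)$ be the double integral in \eqref{energy}, so that $I(0)\le2\eta$. Conservation of energy gives $\|P\psi\|_{L^2}^2\le\eta^2+b\eta$ and $I(t)\le2\eta+2\eta^2/b$. Since $\rho$ has mean zero, $\int|x|\rho\le I(t)$ by Jensen's inequality. By \eqref{shift} with $s=0$,
\[
|\widehat W^\e(\xi,y)-1|\le|y|\,\|P\psi\|_{L^2}+|\xi|\,I(t),
\]
which proves (i).

(ii) We have $\frac d{dt}\|P\psi\|_{L^2}^2=-2b\int Gj$ and $\int G^2\rho=\frac1{12}$. Therefore \eqref{mor0} gives
\[
\frac d{dt}\|(P+btG)\psi\|_{L^2}^2=\frac d{dt}\Big(\|P\psi\|_{L^2}^2+2bt\int Gj+\frac{b^2t^2}{12}\Big)=bt\,\e^2\|\partial_x\rho\|_{L^2}^2\le0.
\]
From $\partial_t\rho=-\partial_xj$, $\partial_tG=-j$ and $\partial_xG=\rho$ we also get
\[
\frac d{dt}\int\big(x+\tfrac{bt^2}2G\big)^2\rho=2\int\big(x+\tfrac{bt^2}2G\big)\operatorname{Re}\big(\bar\psi\,(P+btG)\psi\big).
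\]
Together these show that
\begin{equation}\label{mod}
\|(P-|b|tG)\psi\|_{L^2}\le\eta,\qquad\big\|\big(x-\tfrac{|b|t^2}2G\big)\psi\big\|_{L^2}\le(1+t)\eta.
\end{equation}

Write $\psi=e^{i|b|t\Theta/\e}\phi$ with $\Theta'=G$. Then $\|P\phi\|_{L^2}\le\eta$ and $K=e^{i|b|ty\Gamma}\phi(x+\frac{\e y}2)\bar\phi(x-\frac{\e y}2)$. Averaging \eqref{shift} over $s$, we see that $\widehat W^\e(\xi,y)$ is within $\eta|y|$ of
\[
\int e^{i\xi x+i|b|ty\Gamma}\,\partial_x\Gamma\,dx=\int_{-1/2}^{1/2}e^{i\xi Q_y(m)+i|b|tym}\,dm,
\]
where $Q_y$ is the generalized inverse of $\Gamma(\cdot,y)$.

Now $\|Q_y-Q_0\|_{L^1}=\|\Gamma(\cdot,y)-G\|_{L^1}\le\e|y|/4$, and $\e\le2\eta^2$ by the uncertainty principle. Replacing $Q_y$ by $Q_0$ therefore costs at most
\[
\min\big(2,\tfrac12\eta^2|\xi||y|\big)\le\eta\sqrt{|\xi||y|}\le\tfrac12\eta(|\xi|+|y|).
\]
By \eqref{mod}, replacing $Q_0(m)$ by $|b|t^2m/2$ costs at most $(1+t)\eta|\xi|$. The three errors add up to at most $(\frac32+t)\eta(|\xi|+|y|)$. \qed

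\subsection{Proof of Theorem \ref{thm:sel}}\label{sec:sel}

\noindent{\bf Step 1: Compactness.} By \eqref{K},
\begin{equation}\label{Fou}
\partial_t\widehat W^\e=\xi\,\partial_y\widehat W^\e-iby\int e^{i\xi x}\Gamma K\,dx.
\end{equation}
Integration along characteristics gives
\begin{equation}\label{equi}
\big|\widehat W^\e(t,\xi,y)-\widehat W^\e(s,\xi,y+(t-s)\xi)\big|\le|b|\,|t-s|\,(|y|+T|\xi|).
\end{equation}
Write $\zeta=(\xi,y)$. Taking $s=0$ shows that $\limsup_{\e\to0}\sup_{t\le T,|\zeta|\le r}|\widehat H^\e-1|$ tends to $0$ with $r$. The Fourier transform of a probability measure satisfies $|\widehat H(\zeta+\zeta')-\widehat H(\zeta)|^2\le2|1-\widehat H(\zeta')|$. So the $\widehat H^\e$ are asymptotically equicontinuous in $\zeta$ and then, by \eqref{equi}, in $t$.

By the theorems of Arzel\`a-Ascoli and L\'evy, a subsequence satisfies \eqref{conv} for a weakly continuous family of probability measures $f_t$. Also $H^\e(t)\to f_t$ weakly for every $t$.

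\smallskip
\noindent{\bf Step 2: The limit equation.} Along a further subsequence, $G^\e H^\e\,dt$ converges weakly to $g\,f_t\,dt$, for a Borel function $g(t,x,v)$ with $|g|\le\frac12$. Lemma \ref{lm:hus} with $\chi=e^{i\xi x}m$, $|m|\le\frac12$, lets us pass to the limit in \eqref{Fou}. We obtain $\partial_tf+v\partial_xf-b\,\partial_v(gf)=0$. By Theorem \ref{thm:sup}, $f_t$ is the law of $(X,X')(t)$ for a random path with $X''=-b\,g(t,X,X')$.

The zeros of $X-\tilde X$ at which its derivative is nonzero are isolated. By Fubini's theorem,
\begin{equation}\label{diag}
f_t\otimes f_t\{x=x',\ v\ne v'\}=0\qquad\text{for a.e. }t.
\end{equation}
To identify $g$ we symmetrize, as is done for vortex sheets \cite{Del,Sch}. The function $\frac12\int\sgn(x-x')\,dH^\e(x',v')$ is $G^\e$ smoothed at scale $h$, so it differs from $G^\e$ by $O(\mathfrak m)$. For bounded continuous $\varphi$ it follows that
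\[
\int\varphi\,G^\e\,dH^\e=\frac14\iint\sgn(x-x')\big(\varphi(x,v)-\varphi(x',v')\big)\,dH^\e\,dH^\e+O(\mathfrak m).
\]
The integrand is bounded, and it is continuous outside the set in \eqref{diag}. For a.e.\ $t$, the first term on the right thus converges to the same expression with $f_t$, which is $\int\varphi\,G_f\,df_t$. Hence $g=G_f$ almost everywhere for $f_t\,dt$, and $X$ satisfies \eqref{Lag}.

\smallskip
\noindent{\bf Step 3: No atoms for $b<0$.} Integrate \eqref{mor} in time and drop the nonnegative term. This gives $|b|\int_0^T\!\int_0^RyJ\,dy\,dt\le2R$. Set
\[
\kappa_R=\frac2{R^2}\int_0^Ry\cos\big(y(v-v')\big)\,dy,\qquad\mu=|G^\e(x)-G^\e(x')|.
\]
Applying \eqref{hus} in $x$ and then in $x'$, we find
\[
\limsup_{\e\to0}\int_0^T\!\!\iint\mu\,\kappa_R\,dH^\e\,dH^\e\,dt\le\frac4{|b|R}.
\]
Since $0\le\mu\le1$ and $|\kappa_R|\le1$, for every $\delta>0$ we have
\[
\mu\kappa_R\ge\delta\kappa_R^+-\kappa_R^--(\delta-\mu)^+.
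\]
The integral of $(\delta-\mu)^+$ against $\rho\otimes\rho$ is at most $\delta^2$, because $G^\e$ is uniformly distributed under $\rho$. By \eqref{hus} with $y=0$, the same holds against $H^\e\otimes H^\e$ up to $O(\mathfrak m+\e^{1/3})$. Letting $\e\to0$ gives
\[
\int_0^T\!\!\iint(\delta\kappa_R^+-\kappa_R^-)\,df_t\,df_t\,dt\le T\delta^2+\frac4{|b|R}.
\]
As $R\to\infty$, $\kappa_R\to1_{\{v=v'\}}$ pointwise. Hence $\int_0^Tf_t\otimes f_t\{v=v'\}\,dt\le T\delta$ for every $\delta>0$. With \eqref{diag}, we conclude that $f_t\otimes f_t\{x=x'\}=0$ for a.e.\ $t$. \qed

\subsection{Proof of Theorem \ref{thm:many} and Corollary \ref{cor:gen}}\label{sec:many}

A normalized sum of coherent states has Wigner measure $f_0$. By Theorem \ref{thm:sel}, it therefore suffices to show that admissible solutions are unique and have the stated form. Let $X$ be the random path of such a solution. We divide the paths into $N$ groups according to their initial point in phase space.

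\smallskip
\noindent{\bf The attractive case.} We first prove the following claim. \emph{If $(X,X')(t_0)$ takes finitely many values, then paths sharing a value coincide almost surely on a deterministic neighbourhood of $t_0$.}

Fix a value, taken with probability $m>0$. Let $X,\tilde X$ be independent paths conditioned on it, and put $d=X-\tilde X$. Let $A(t,x)$ be the force exerted by the paths with other values. By \eqref{Lag} and symmetry, the internal energy $e(t)=\E\big[\frac12d'^2+\frac{bm}2|d|\big]$ satisfies
\[
e(t_0)=0,\qquad e'=\E\big[d'\,\big(A(t,X)-A(t,\tilde X)\big)\big].
\]
Accelerations are bounded. So Lemma \ref{lm:cross} applies on a fixed neighbourhood of $t_0$, with a fixed $L$, to the difference of any two paths with different values. A path contributes to $A(t,X)-A(t,\tilde X)$ only when it is within $|d|$ of $X$. Hence, for $t\ge t_0$ and with suprema taken over $[t_0,t]$,
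\[
\int_{t_0}^t|A(s,X)-A(s,\tilde X)|\,ds\le C\sup|d|.
\]
Since $d(t_0)=d'(t_0)=0$ and $|d''|\le b$,
\[
\sup|d|\,\sup|d'|\le\sup|d|^{3/2}+\sup|d'|^3\le C\int_{t_0}^t\big(|d|+d'^2\big)\,ds.
\]
Thus $e(t)\le C\int_{t_0}^te$, and $e=0$. The same argument works backwards in time, and the claim follows.

Let $\mathcal T$ be the set of times at which $(X,X')$ is constant on each group, with $N$ distinct values. It contains $0$. At a point $t_0$ of its closure, $(X,X')$ is constant on each group by continuity. If two groups shared a value at $t_0$, the claim would make them coincide at some time in $\mathcal T$. So the values are distinct, and the claim then puts a neighbourhood of $t_0$ in $\mathcal T$. Hence $\mathcal T=[0,T]$, and $f$ has the form in (i).

Two such solutions can be coupled group by group. By compactness, Lemma \ref{lm:cross} applies to each $X_n-X_l$, $n\ne l$, on $[0,T]$. Lemma \ref{lm:uniq}, with $\mathcal E$ the set of pairs from different groups, gives uniqueness.

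\smallskip
\noindent{\bf The repulsive case.} Let $d=X-\tilde X$ for two paths of group $n$. The force $|b|G_f$ is nondecreasing in $x$, so $dd''\ge0$. Then $d^2$ is convex, and it is nondecreasing because $d(0)=0$. By admissibility, almost every pair has $d(t)\ne0$ for a.e.\ $t$, and therefore for all $t>0$. So the order within a group never changes.

Let $a$ be the mass of the paths of group $n$ lying to the left of $X$. It does not depend on $t>0$. It is uniformly distributed on $[0,m_n]$, since there are times without atoms. The force exerted on $X$ by its own group is $|b|(a-m_n/2)$.

The force of the other groups is also nondecreasing in $x$. Hence $|d|''\ge|b||a-\tilde a|$, and $|d(t)|\ge|b||a-\tilde a|t^2/2$. Each group therefore has spatial density at most $2/(|b|t^2)$.

Let $\mathcal E$ again be the set of pairs from different groups. Then \eqref{tube} holds with $C\delta$ on the right. On a short interval $[0,\theta]$ this follows from Lemma \ref{lm:cross}, and on $[\theta,T]$ from the density bound. Couple two admissible solutions so that they have the same $(n,a)$ and are independent given $(n,a)$. By Lemma \ref{lm:uniq} they coincide. This proves uniqueness. Applied to two copies of one solution, it shows that $X$ is a function of $(n,a)$, which gives (ii). \qed

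\smallskip
\noindent{\bf Proof of Corollary \ref{cor:gen}:} Consider all curves $(W^\e(t))_{t\le T}$ with $\e<\delta$ and $\|W^\e(0)-f_0\|_{A^{-1}}<\delta$. Let $O_T(f_0)$ be the limit as $\delta\to0$ of the diameter of this set, in the norm of \eqref{conv}. The function $O_T$ is upper semicontinuous. By Theorem \ref{thm:many}, it vanishes on the dense set of finitely supported measures. So $\bigcap_{T\in\mathbb N}\{O_T=0\}$ is a dense $G_\delta$. On this set, all the limits provided by Theorem \ref{thm:sel} agree. \qed

\subsection{Proof of Theorem \ref{thm:wkb}}\label{sec:wkb}

Let $X(a,t)$ be a regular sheet on $[0,T]$. By Lemma \ref{lm:cross}, for every $a$,
\[
\int\big|\{t:|X(a,t)-X(a',t)|\le\delta\}\big|\,\rho_0(a')\,da'\le\int\min\Big(T,\frac{C\delta}{|a-a'|}\Big)\rho_0(a')\,da'\le C\delta\log(e+1/\delta).
\]
If $Y$ is the random path of any Lagrangian solution with datum $f_0$, Lemma \ref{lm:uniq} gives $Y=X(Y(0),\cdot)$. Then \eqref{conv} follows from Theorem \ref{thm:sel}. Assertions (i)--(iii) come from the next result, which is proved in Section \ref{sec:est}.

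\begin{proposition}\label{prop:sheet}
Given $B,T_1,L_0\ge1$ and $\rho_0,u_0$, there are $c_0,C_0>0$ with the following property. Let $|b|\le B$, $0\le t_0<T_c$ and $t_0<T=t_0+\theta\le T_1$. Assume that $\bar X$ satisfies \eqref{BL} on $[0,t_0]$ with constant $L_0$, and that $|b|\theta^{1/4}\le c_0$. Then $\bar X|_{[0,t_0]}$ extends to a regular sheet on $[0,T]$, and
\begin{equation}\label{small}
|\partial_tq(a,a',t)-\partial_tq(a,a',t_0)|\le C_0|b|\theta^{1/4}\qquad\text{for }t_0\le t\le T.
\end{equation}
\end{proposition}

(i) By transversality, $\inf_a(p-\lambda\partial_tp)>0$ at $t=T_c$ for some small $\lambda>0$. This persists for $t$ near $T_c$, and at earlier times $p$ itself has a positive lower bound. The slope $q$ of $\bar X$ is an average of $p$, so it inherits both inequalities. Hence $\bar X$ satisfies \eqref{BL} on $[0,T_c]$ with some $L_0$. Apply the proposition with $t_0=T_c-\theta/2$ and $\theta$ small.

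(ii) Apply the proposition with $t_0=0$, where $q=1$, and with any fixed $T$.

(iii) Let $u_0'\le-\gamma<0$, $t_0=0$ and $T=4/\gamma$. For small $|b|$, \eqref{small} gives $\partial_tq\le-\gamma/2$ on $[0,T]$, and so $q\le-1$ at time $T$. Continue the sheet by $\partial_t^2X=bG_0(a)$. Then $b\|\rho_0\|_{L^\infty}\le\partial_t^2q\le0$, so $q\le-1$ for all $t\ge T$. The order of the labels stays reversed. The continuation therefore solves \eqref{sheet}, and it satisfies \eqref{BL} on every bounded interval. \qed

\subsection{The estimates for sheets}\label{sec:est}

We prove Proposition \ref{prop:sheet} by a particle approximation. Let the labels run over $N^{-1}\mathbb Z$, with masses $m(a)=\int_{|a'-a|<1/(2N)}\rho_0\,da'$, and consider
\begin{equation}\label{latt}
\partial_t^2X(a)=-\frac b2\sum_cm(c)\sgn\big(X(a)-X(c)\big),\qquad X(a,0)=a,\quad\partial_tX(a,0)=u_0(a).
\end{equation}
In \eqref{explicit}, replace $\rho_0$ by the mean of its two translates by $\pm1/(2N)$, and call the resulting Jacobian $p_N$. For large $N$ we have $p_N>0$ on $[0,t_0]$. The modified formula then solves \eqref{latt} on that interval and satisfies \eqref{BL} with constant $2L_0$. The functions $p_N$ are uniformly bounded and uniformly Lipschitz.

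To continue past $t_0$, replace $\sgn$ by odd Lipschitz approximations bounded by $1$, solve the resulting equation for the displacements in $\ell^\infty$, and extract a diagonal subsequence. We get paths with $|\partial_t^2X|\le|b|/2$. Each satisfies \eqref{latt} at almost every time at which it meets no other path.

Let $\Delta(t)$ be the supremum of $|\partial_tq(\tau)-\partial_tq(t_0)|$ over all pairs of labels and $t_0\le\tau\le t$. It is continuous, since $|\partial_t^2q|\le|b|N$. Put $L=8L_0(1+T_1)$, and suppose that
\begin{equation}\label{boot}
\Delta(T')\le1/L\qquad\text{for some }T'\in[t_0,T].
\end{equation}
Then \eqref{BL} holds on $[0,T']$ with this $L$. Indeed, if $|\partial_tq(t_0)|\ge2/L$, then $|\partial_tq|\ge1/L$ afterwards. Otherwise $|q(t_0)|\ge1/(2L_0)$, and $|q|\ge1/(2L_0)-3T_1/L\ge1/L$ afterwards. In particular each pair meets finitely often, and \eqref{latt} holds a.e.\ on $[0,T']$.

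In the next two lemmas we assume \eqref{boot}. Constants depend only on $B,T_1,L_0,\rho_0,u_0$.

\begin{lemma}[H\"older continuity of the slopes]\label{lm:hol}
If $|b|\theta$ is small enough, then for $t\le T'$ and $0<|a'-a|\le|c-a|=r$,
\[
|q(a,a',t)-q(a,c,t)|\le C\sqrt r.
\]
\end{lemma}

\pf Let $S(\varrho,t)$ be the supremum of $|X(a+h,\tau)+X(a-h,\tau)-2X(a,\tau)|$ over all labels $a$, lattice steps $0\le h\le\varrho$ and times $\tau\le t$. Since $q$ is bounded, $S\le C\varrho$. By Lemma \ref{lm:slope} it suffices to prove that $S\le C\varrho^{3/2}$.

Fix $a$, a lattice step $0<h\le\frac12$ and $t\le T'$, and put $\ell=\log(1/h)$. For every label $i$ and every $\delta\ge0$,
\begin{equation}\label{ltube}
\sum_{c\ne i}m(c)\,\big|\{\tau\le T':|X(i)-X(c)|\le\delta\}\big|\le C(h^2+\ell\delta).
\end{equation}
To see this, note that the labels with $0<|c-i|\le h^2$ have mass at most $Ch^2$. For the others use Lemma \ref{lm:cross} and $\sum_{|c-i|>h^2}m(c)/|c-i|\le C\ell$.

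Write $e_\pm=X(a\pm h)-X(a)$ and $s=e_++e_-$. For a label $c$ put
\[
r=|c-a|,\qquad D=X(a)-X(c),\qquad B_c=\sgn(D+e_+)+\sgn(D+e_-)-2\sgn D.
\]
By \eqref{latt},
\begin{equation}\label{duh}
|s(t)|\le Ch^2+|b|\,\Big|\sum_cm(c)R_c\Big|,\qquad R_c=\int_0^t(t-\tau)B_c(\tau)\,d\tau.
\end{equation}
Choose $C_1\ge1$ with $|e_\pm|,|e_\pm'|<C_1h$, and set $\nu=2LC_1$.

\smallskip
\noindent{\bf Step 1: Near labels, $r\le\nu h$.} Let $c^*=2a-c$. Since $\rho_0$ is Lipschitz, $\sum_{r\le\nu h}|m(c)-m(c^*)|\le Ch^2$. Up to this error we may replace $B_c$ by $\frac12(B_c+B_{c^*})$. The latter is a fixed linear combination of the terms
\[
\sgn\big(X(i)-X(c)\big)+\sgn\big(X(i^*)-X(c^*)\big),\qquad i\in\{a-h,a,a+h\}.
\]
Up to time $\tau$, the sum of the two arguments has modulus at most $2S(\nu h,\tau)$. So such a term vanishes unless $c\ne i$ and $|X(i)-X(c)|\le2S(\nu h,\tau)$. Writing $R_c=\int_0^t\!\int_0^\tau B_c$ and using \eqref{ltube}, we get
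\begin{equation}\label{near}
\Big|\sum_{r\le\nu h}m(c)R_c\Big|\le Ch^2+C\ell\int_0^tS(\nu h,\tau)\,d\tau.
\end{equation}

\smallskip
\noindent{\bf Step 2: Far labels, $r>\nu h$.} Here $B_c$ vanishes outside $\{\tau\le t:|D|\le C_1h\}$. By Lemma \ref{lm:cross}, this set consists of at most $C$ intervals $I$. None of them contains $0$, because $|D(0)|=r$. On each $I$ the three functions $D$, $D+e_+$, $D+e_-$ start with a common sign. They move towards the opposite sign with speed at least $r/(2L)$. If $I$ ends before $t$, all three change sign in $I$.

If none of the three vanishes in $I$, then $I$ contributes nothing to $R_c$. Otherwise let $\tau_1$ be the first time in $I$ at which one of them vanishes, and put
\[
\mu=\max_\pm|e_\pm(\tau_1)|,\qquad\lambda=4L\mu/r.
\]
At $\tau_1$ we have $|D|\le\mu$, and all three functions have modulus at most $2\mu$. If one of them has no zero in $I$, then $t-\tau_1\le\lambda$ and the contribution is at most $2\lambda^2$.

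In the remaining case, let $\tau_0,\tau_\pm$ be the zeros of $D,D+e_\pm$, and let $\tau_2\le\tau_1+\lambda$ be the largest of them. The contribution of $I$ has modulus
\[
\big|(t-\tau_+)^2+(t-\tau_-)^2-2(t-\tau_0)^2\big|\le2(t-\tau_2)\,|\tau_++\tau_--2\tau_0|+2\lambda^2.
\]
On $I$, only particles within $C_1h$ of $X(a)$ contribute to $D''$. By \eqref{ltube} and $m(a)\le Ch$, the oscillation of $D'$ on $I$ is at most $Ch\ell$. Hence
\[
0=(D+e_\pm)(\tau_\pm)=D'(\tau_0)(\tau_\pm-\tau_0)+e_\pm(\tau_0)+O(\lambda h\ell).
\]
Adding these two relations gives $r\,|\tau_++\tau_--2\tau_0|\le C\big(S(h,\tau_2)+\lambda h\ell\big)$. Since $S$ is nondecreasing in time, in all cases the contribution of $I$ is at most
\begin{equation}\label{contr}
\frac Cr\int_0^tS(h,\tau)\,d\tau+\frac C{r^2}\Big((t-\tau_1)\,\mu h\ell+\mu^2\Big).
\end{equation}

To bound $\mu$, let $a'=a\pm h$ be a label that attains it, and put $w=|q(a,a')-q(a,c)|$. Then $w(\tau_1)\ge\mu/h-\mu/r\ge\mu/(2h)$. Lemma \ref{lm:slope} gives
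\[
w(\tau)\le C\,\Omega(r,\tau),\qquad\Omega(r,\tau):=\int_h^{8r}S(\varrho,\tau)\varrho^{-2}\,d\varrho.
\]
Thus $(t-\tau_1)\mu\le Ch\int_0^t\Omega\,d\tau$. Also $w(0)=0$ and $|w'|\le2L$, so
\[
\mu^2\le4h^2w(\tau_1)^2\le Ch^2\int_0^t\Omega\,d\tau.
\]
Inserting both bounds in \eqref{contr}, we obtain
\begin{equation}\label{far}
|R_c|\le C\int_0^t\Big(\frac{S(h,\tau)}r+\frac{\ell h^2\,\Omega(r,\tau)}{r^2}\Big)d\tau.
\end{equation}

\smallskip
\noindent{\bf Step 3: Summation.} Put $U(\tau)=\int_h^\infty S(\varrho,\tau)\varrho^{-3}d\varrho$. By monotonicity, $S(\nu h,\tau)\le Ch^2U(\tau)$. Moreover $\sum_{r>\nu h}m(c)/r\le C\ell$, and $\sum_{r\ge\varrho/8}m(c)/r^2\le C/\varrho$. The last bound gives $\sum_{r>\nu h}m(c)\,\Omega(r,\tau)/r^2\le CU(\tau)$. So \eqref{duh}, \eqref{near} and \eqref{far} yield
\begin{equation}\label{key}
|s(t)|\le Ch^2+C|b|\,\ell h^2\int_0^tU(\tau)\,d\tau.
\end{equation}

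We absorb the factor $\ell$ into an exponent that decreases with time, a device used for log-Lipschitz transport in \cite{BC}. For $t_0\le t\le T'$ let
\[
\alpha(t)=\frac34-\frac{t-t_0}{4\theta}\in\Big[\frac12,\frac34\Big].
\]
Let $M$ be the supremum of $|s(t)|\,h^{-1-\alpha(t)}$ over all $a$, all lattice steps $0<h\le\frac12$ and all $t\in[t_0,T']$. It is finite because $h\ge1/N$.

For $\tau\le t_0$ the explicit formula gives $S\le C\min(\varrho,\varrho^2)$, so $U\le C\ell$. For $\tau\ge t_0$ we have $S(\varrho,\tau)\le(M+C)\varrho^{1+\alpha(\tau)}$ for all $\varrho$, so $U\le4(M+C)h^{\alpha(\tau)-1}$. Finally, $\int_{t_0}^th^{\alpha(\tau)}d\tau\le4\theta h^{\alpha(t)}/\ell$. Hence \eqref{key} gives
\[
|s(t)|\le C\ell^2h^2+C|b|\theta\,(M+C)\,h^{1+\alpha(t)}.
\]
It follows that $M\le C+C|b|\theta(M+C)$. For small $|b|\theta$ this gives $M\le C$, and therefore $S\le C\varrho^{3/2}$. \qed

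\begin{lemma}[Closing the bootstrap]\label{lm:close}
If $|b|\theta$ is small enough, then $\Delta(T')\le C_0|b|\theta^{1/4}$.
\end{lemma}

\pf Fix $a\ne a'$ and put $h=|a-a'|$. By \eqref{latt}, $h|\partial_t^2q(a,a')|$ is at most $|b|$ times the mass in the closed interval between $X(a)$ and $X(a')$. We must show that the integral of this mass over $[t_0,T']$ is at most $Ch\theta^{1/4}$. For $h\ge\sqrt\theta$ this follows from the trivial bound $\theta$, so let $h<\sqrt\theta$. The labels with $r=|c-a|<2h$ contribute at most $Ch\theta$.

Suppose that $r\ge2h$ and that $X(c)$ lies between $X(a)$ and $X(a')$ at a time $t\in[t_0,T']$. Then
\begin{equation}\label{between}
|q(a,c,t)|\le\frac hr\,|q(a,a',t)|\le\frac12|q(a,a',t)|,
\end{equation}
and Lemma \ref{lm:hol} gives $|q(a,a',t)|\le C\sqrt r$.

There is a second bound. The label $c$ is not between $a$ and $a'$, so $q(i,c,t)\le0$ for some $i\in\{a,a'\}$. Hence $q(i,c,t_0)\le L\theta$. This slope is the mean of the positive Lipschitz function $p_N(\cdot,t_0)$ over an interval of length at most $2r$ with endpoint $i$. It follows that $p_N(i,t_0)\le C(\theta+\sqrt{\theta r})$, and therefore
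\[
|q(a,a',t)|\le p_N(i,t_0)+Ch+L\theta\le C\sqrt{\theta(1+r)}.
\]

The geometric mean of the two bounds is $C(\theta r(1+r))^{1/4}$. By \eqref{between} and Lemma \ref{lm:cross}, the labels with $r\ge2h$ thus contribute at most
\[
Ch\,\theta^{1/4}\sum_{c\ne a}m(c)\frac{(r(1+r))^{1/4}}r\le Ch\,\theta^{1/4},
\]
as required. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:sheet}:} We have $|b|\theta\le c_0T_1^{3/4}$. Choose $c_0$ so small that both lemmas apply and $C_0c_0\le1/(2L)$. Then \eqref{boot} implies $\Delta(T')\le1/(2L)$. Since $\Delta$ is continuous and $\Delta(t_0)=0$, \eqref{boot} holds with $T'=T$. So \eqref{BL} and \eqref{small} hold up to time $T$, uniformly in large $N$.

Extend the lattice solutions to all $a\in\R$ by rounding $a$ to the nearest label. The bounds on $q$, $\partial_tq$ and $\partial_t^2X$ give a subsequence along which $X$ and $\partial_tX$ converge locally uniformly. The limit equals $\bar X$ on $[0,t_0]$ and satisfies \eqref{BL} and \eqref{small}. By Lemma \ref{lm:cross}, two different limit paths meet only finitely often. Dominated convergence in the time-integrated form of \eqref{latt} then gives \eqref{sheet}. \qed

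\end{document}
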